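# A short proof of the Hartree limit for mean-field bosons at positive temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caporaletti, Deuchert and Schlein proved that when a mean-field Bose gas at positive temperature is released from a trap, the condensate follows the Hartree equation and the thermal cloud evolves freely. We prove their theorem by one linear Grönwall inequality for the root-mean-square deviation of one-body observables. The proof uses neither the Hartree–Fock–Bogoliubov equations nor a fluctuation dynamics. It also removes the restriction on the trap exponent, needs 2 moments of the initial perturbation instead of 44, and replaces the triple exponential in time by a single one.

## 1. Setting and results

### 1.1 Setting

The setting is that of [CDS]. Let $\mathcal F$ be the bosonic Fock space over $\mathfrak h=L^2(\mathbb R^3)$. For an operator $J$ on $\mathfrak h$, let $d\Gamma(J)=\sum_j J^{(j)}$, where $J^{(j)}$ acts on the $j$-th particle. The number operator is $\mathcal N=d\Gamma(1)$. On the $n$-particle sector, $\|d\Gamma(J)\|\le n\|J\|$. We write $\|\cdot\|_{\rm tr}$ and $\|\cdot\|_{\rm HS}$ for the trace and Hilbert–Schmidt norms, and $\rho_\omega(x)=\omega(x,x)$ for the density of a trace-class operator $\omega$.

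For $N\ge1$ the Hamiltonian is
$$H=H_0+\mathcal V,\qquad H_0=d\Gamma(-\Delta),\qquad \mathcal V=\frac1N\sum_{j<l}v(x_j-x_l).$$
Throughout, $v$ is real and even, and $\hat v\in L^1$. Thus
$$v(x)=\int e^{ik\cdot x}m(k)\,dk,\qquad \lambda:=\|m\|_{L^1}<\infty ,$$
and in particular $\|v\|_{L^\infty}\le\lambda$.

The initial state is built from a condensate $\phi\in\mathfrak h$, a thermal cloud $\gamma\ge0$ with
$$\|\phi\|^2+\operatorname{tr}\gamma=N,$$
and a unit vector $\xi\in\mathcal F\otimes\mathcal F\cong\mathcal F(\mathfrak h\oplus\mathfrak h)$. The operators $H$, $\mathcal N$ and $d\Gamma(J)$ always act on the first factor, and $\mathcal N'$ is the number operator of the second.

Choose an orthonormal basis $(f_j)$ of $\mathfrak h$ with $\gamma f_j=\nu_jf_j$, and put
$$b_j=a(f_j)\otimes1,\quad c_j=1\otimes a(\bar f_j),\quad z_j=\langle f_j,\phi\rangle,\quad u_j=\sqrt{1+\nu_j},\quad w_j=\sqrt{\nu_j}.$$
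With $W(\phi)=e^{a^*(\phi)-a(\phi)}$ and $\theta_j=\operatorname{arcsinh}w_j$, define the unitary
$$U=\big(W(\phi)\otimes W(\bar\phi)\big)\,e^{G},\qquad G=\sum_j\theta_j\,(b_j^*c_j^*-b_jc_j).$$
This is the operator $\mathcal W(\phi)\mathcal T(\gamma)$ of [CDS]. We use only the standard Araki–Woods formula [AW, DG]
$$U^*b_jU=z_j+u_jb_j+w_jc_j^* \tag{1}$$
and its adjoint, both valid on the domain of $(\mathcal N+\mathcal N')^{1/2}$. The formula comes from the Weyl shift and the relations $[b_j,G]=\theta_jc_j^*$, $[c_j^*,G]=\theta_jb_j$.

The state at time $t\ge0$ and its one-particle density matrix $\gamma_{\xi,t}$ are defined by
$$\Psi_t=e^{-itH}U\xi,\qquad \operatorname{tr}(J\gamma_{\xi,t})=\langle\Psi_t,d\Gamma(J)\Psi_t\rangle .$$
In [CDS] the second factor is also evolved unitarily, which does not change $\gamma_{\xi,t}$.

Finally, let $S_t=e^{it\Delta}$ and $\gamma_t=S_t\gamma S_t^*$. Let $\phi_t$ and $\omega^{\rm H}_t$ solve the Hartree equations
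$$i\partial_t\phi_t=\big(-\Delta+N^{-1}v*|\phi_t|^2\big)\phi_t,\qquad i\partial_t\omega^{\rm H}_t=\big[-\Delta+N^{-1}v*\rho_{\omega^{\rm H}_t},\,\omega^{\rm H}_t\big]$$
with initial data $\phi$ and $|\phi\rangle\langle\phi|+\gamma$. Evolution equations are understood in Duhamel form.

Since $v$ is bounded, the two nonlinearities are locally Lipschitz on $\mathfrak h$ and on the self-adjoint trace class, so local solutions exist and are unique. They are transported by the unitary propagator of $-\Delta$ plus a bounded real potential. Hence they conserve mass, positivity and trace, and they are global.

### 1.2 The known result

For a trap growing like $|x|^s$, the critical temperature is $T_c=t_c(s)N^{2s/(6+3s)}$, with a constant $t_c(s)>0$. The scaling assumptions of [CDS] are
$$\iint|\hat\gamma(p,q)|\,dp\,dq\lesssim T_c^{3/2},\qquad \|\gamma\|\lesssim T_c, \tag{2}$$
where $\hat\gamma$ is the kernel of $\gamma$ in Fourier space. Constants implicit in $\lesssim$ do not depend on $N$ or $t$.

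**Theorem A** (Caporaletti–Deuchert–Schlein [CDS, Theorem 1.2]). *Assume (2) with $0<s\le3/2$, and assume that*

- *$v\in L^1\cap W^{1,p}$ for some $p>3$;*
- *$\phi$ is a multiple of a fixed function in $H^3$, and $\operatorname{tr}[(1-\Delta)^{3/2}\gamma(1-\Delta)^{3/2}]<\infty$;*
- *$\langle\xi,(\mathcal N+\mathcal N')^{44}\xi\rangle\lesssim1$.*

*Then, for some $c>0$,*
$$\big\|\gamma_{\xi,t}-\gamma_t-|\phi_t\rangle\langle\phi_t|\big\|_{\rm tr}\lesssim\sqrt N\,T_c^{3/4}\exp(c\exp(c\exp(ct))).$$

To my knowledge, the proof in [CDS] is the only previous one. It occupies Sections 3–5 of that paper. It solves the Hartree–Fock–Bogoliubov (HFB) equations, compares them with the simpler effective dynamics, and propagates diluteness along them. It then computes the generator of the fluctuations around the HFB state, bounds moments for a truncated generator, and removes the truncation.

### 1.3 What is new

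We give a short, self-contained proof of the following stronger statement. Set
$$K=\sqrt{(N+1)(1+\|\gamma\|)},\qquad M=\|(\mathcal N+\mathcal N'+1)\xi\|,\qquad \rho_*=\sup_{t\ge0}\|\rho_{\gamma_t}\|_{L^\infty}.$$

**Theorem 1.** *In the setting of Section 1.1, let $M<\infty$. For all $t\ge0$,*
$$\|\gamma_{\xi,t}-\omega_t^{\rm H}\|_{\rm tr}\le33\,KM\,e^{6\lambda t}. \tag{3}$$
*If moreover $v\in L^2$ and $\rho_*<\infty$, then*
$$\big\|\gamma_{\xi,t}-\gamma_t-|\phi_t\rangle\langle\phi_t|\big\|_{\rm tr}\le\Big(33\,KM+4t\,\|v\|_{L^2}\sqrt{N\rho_*}\Big)e^{6\lambda t}. \tag{4}$$

**Corollary 2.** *Assume (2) with any $s>0$. Let $v\in L^2$ and $\langle\xi,(\mathcal N+\mathcal N')^2\xi\rangle\lesssim1$. Then*
$$\big\|\gamma_{\xi,t}-\gamma_t-|\phi_t\rangle\langle\phi_t|\big\|_{\rm tr}\lesssim\sqrt N\,T_c^{3/4}\,(1+t)\,e^{6\lambda t}.$$
*In particular, Theorem A holds.*

The rate $\sqrt N\,T_c^{3/4}\sim N^{(1+s)/(2+s)}$ is $o(N)$ for every $s$. The corollary therefore covers the harmonic trap $s=2$ at temperatures of order $T_c$, which Theorem A excludes. Under the same hypotheses, (3) gives the rate $\sqrt{NT_c}$. That rate is announced in [CDS, Remark 1.3] for $s\le3/2$, with a triple exponential and with details omitted.

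### 1.4 Method and credit

We show that every bounded one-body observable stays concentrated around its mean-field value. The principle goes back to the stability of empirical measures in classical mechanics [D]. Golse and Paul [GP] introduced the quantum empirical measure $J\mapsto N^{-1}d\Gamma(J)$ and closed its evolution equation by Fourier decomposition of $v$. They used it to prove a mean-field limit, uniform in $\hbar$, for factorized $N$-particle data. Grönwall estimates for mean-square deviations are also used for mean-field open quantum systems [FMLC].

Proposition 3 is a version of this argument for a variable particle number and an approximate Hartree solution. The new observation is that this version suffices for Theorem A, so that the Bogoliubov transformation is needed only at time zero. Other approaches to the Hartree limit for mixed states include [PPS, GLW, LW]. No estimate from any of these papers, or from [CDS], is used below.

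## 2. Concentration propagates

**Proposition 3.** *Let $\omega_t$ and $R_t$ be continuous in trace norm, with $\omega_t\ge0$, $\operatorname{tr}\omega_t=N$ and*
$$i\partial_t\omega_t=[-\Delta+V_t,\omega_t]+R_t,\qquad V_t=N^{-1}v*\rho_{\omega_t}. \tag{5}$$
*Let $\Psi\in\mathcal F\otimes\mathcal F$ be a unit vector in the domain of $\mathcal N$, and let $\Psi_t=e^{-itH}\Psi$. Define*
$$X_t(J)=d\Gamma(J)-\operatorname{tr}(J\omega_t),\qquad D(t)=\sup_{\|J\|\le1}\|X_t(J)\Psi_t\|,$$
*where $J$ need not be self-adjoint. Then*
$$D(t)\le\Big(4D(0)+1+\int_0^t\|R_\tau\|_{\rm tr}\,d\tau\Big)e^{6\lambda t}.$$

**Proof.** Since $H$ commutes with $\mathcal N$, the vector $(\mathcal N+1)\Psi_t$ is continuous in $t$. Hence $D$ is finite and continuous. The projection $P=\mathbf 1(\mathcal N\le2N)$ commutes with $H$, $H_0$ and every $d\Gamma(J)$. Fix $t$ and $J$ with $\|J\|\le1$.

*Sectors with more than $2N$ particles.* On the $n$-particle sector, $\|X_t(J)\|\le n+N$. For $n>2N$ this is at most $3(n-N)$. As $\mathcal N$ is conserved and $\mathcal N-N=X_0(1)$,
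$$\|(1-P)X_t(J)\Psi_t\|\le3\|(\mathcal N-N)\Psi\|\le3D(0). \tag{6}$$

*Sectors with at most $2N$ particles.* Put $J_\tau=S_{t-\tau}^*JS_{t-\tau}$, so that $J_t=J$ and $\|J_\tau\|\le1$. Then
$$d\Gamma(J_\tau)=e^{-i\tau H_0}d\Gamma(J_0)e^{i\tau H_0},\qquad \operatorname{tr}(J_\tau\omega_\tau)=\operatorname{tr}(J_0S_\tau^*\omega_\tau S_\tau).$$
On the range of $P$, the operators $\mathcal V$ and $d\Gamma(J_0)$ are bounded. In particular $e^{i\tau H_0}e^{-i\tau H}$ and its adjoint are strongly $C^1$ there. We may therefore differentiate, and (5) gives
$$\frac{d}{d\tau}\,e^{i\tau H}X_\tau(J_\tau)P\Psi_\tau=i\,e^{i\tau H}\big(E_\tau+\operatorname{tr}(J_\tau R_\tau)\big)P\Psi_\tau, \tag{7}$$
where
$$E_\tau=[\mathcal V,d\Gamma(J_\tau)]-\operatorname{tr}\big([V_\tau,J_\tau]\,\omega_\tau\big).$$

Consider the one-particle operators $A_k=[e^{ik\cdot x},J_\tau]$ and $B_k=e^{-ik\cdot x}$. They satisfy $\|A_k\|\le2$ and $\|B_k\|=1$. Since $v$ is even,
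$$[\mathcal V,d\Gamma(J_\tau)]=\frac1N\sum_{j\ne l}\big[v(x_j-x_l),J_\tau^{(j)}\big]=\frac1N\int m(k)\sum_{j\ne l}A_k^{(j)}B_k^{(l)}\,dk.$$
The integral converges strongly on the range of $P$, and the last sum equals $d\Gamma(A_k)d\Gamma(B_k)-d\Gamma(A_kB_k)$. Likewise,
$$\operatorname{tr}\big([V_\tau,J_\tau]\,\omega_\tau\big)=\frac1N\int m(k)\operatorname{tr}(A_k\omega_\tau)\operatorname{tr}(B_k\omega_\tau)\,dk.$$
Subtracting, we obtain
$$E_\tau=\frac1N\int m(k)\Big(d\Gamma(A_k)\,X_\tau(B_k)+\operatorname{tr}(B_k\omega_\tau)\,X_\tau(A_k)-d\Gamma(A_kB_k)\Big)dk. \tag{8}$$

On the range of $P$, both $d\Gamma(A_k)$ and $d\Gamma(A_kB_k)$ have norm at most $4N$. Also $|\operatorname{tr}(B_k\omega_\tau)|\le N$. Applied to $P\Psi_\tau$, the three terms in the bracket thus have norms at most $4ND(\tau)$, $2ND(\tau)$ and $4N$. Hence
$$\|E_\tau P\Psi_\tau\|\le6\lambda\,(D(\tau)+1).$$

Integrate (7) over $[0,t]$, add (6), and take the supremum over $J$. This yields
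$$D(t)\le4D(0)+\int_0^t\|R_\tau\|_{\rm tr}\,d\tau+6\lambda\int_0^t(D(\tau)+1)\,d\tau.$$
Grönwall's inequality for $D+1$ finishes the proof. ∎

## 3. The initial state is concentrated

**Lemma 4.** *Let $M<\infty$, $\Psi=U\xi$ and $\omega_0=|\phi\rangle\langle\phi|+\gamma$. Then $\Psi$ is in the domain of $\mathcal N$, and $D(0)\le8KM$.*

**Proof.** We use three elementary bounds. Here $b^\#$ stands for $b$ or $b^*$, with the same choice in both factors of the second bound:
$$\Big\|\sum_j g_jb_j^\#\xi\Big\|\le\|g\|_{\ell^2}M,\qquad \Big\|\sum_{j,l} Q_{jl}b_j^\#c_l^\#\xi\Big\|\le\|Q\|_{\rm HS}M,\qquad \Big\|\sum_{j,l} Q_{jl}b_j^*b_l\xi\Big\|\le\|Q\|M. \tag{9}$$
The first and third are the usual bounds on $a^\#(g)$ and $d\Gamma(Q)$, and they also hold with $c$ in place of $b$. For the second, Cauchy–Schwarz and $\sum b_j^*c_l^*c_lb_j=\mathcal N\mathcal N'$ show that $\sum Q_{jl}b_jc_l$ has norm at most $\|Q\|_{\rm HS}\sqrt{nn'}$ on the sector $\mathcal N=n$, $\mathcal N'=n'$. Its adjoint therefore has norm at most $\|Q\|_{\rm HS}\sqrt{(n+1)(n'+1)}$ on that sector. Distinct sectors have orthogonal images, so the bound follows.

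Let $\|J\|\le1$. Suppose first that only finitely many entries $J_{jl}=\langle f_j,Jf_l\rangle$ are nonzero. Insert (1) into $d\Gamma(J)=\sum J_{jl}b_j^*b_l$ and use $c_jc_l^*=c_l^*c_j+\delta_{jl}$. The scalar part is
$$\sum_{j,l}\bar z_jJ_{jl}z_l+\sum_jJ_{jj}\nu_j=\operatorname{tr}(J\omega_0).$$
Hence, on the domain of $\mathcal N+\mathcal N'$,
$$\begin{aligned}U^*X_0(J)U=\sum_{j,l}J_{jl}\Big(&\bar z_j(u_lb_l+w_lc_l^*)+(u_jb_j^*+w_jc_j)z_l\\&+u_jw_l\,b_j^*c_l^*+w_ju_l\,c_jb_l\\&+u_ju_l\,b_j^*b_l+w_jw_l\,c_l^*c_j\Big).\end{aligned}$$

Let $\kappa=\sqrt{1+\|\gamma\|}$. Then $u_j,w_j\le\kappa\le\sqrt{N+1}$ and $\|z\|_{\ell^2},\|w\|_{\ell^2}\le\sqrt N$. Consequently:

- the four terms in the first line have coefficient vectors of $\ell^2$ norm at most $\kappa\sqrt N$;
- the two terms in the second line have coefficient matrices of Hilbert–Schmidt norm at most $\kappa\sqrt N$;
- the two terms in the third line have coefficient matrices of operator norm at most $\kappa^2$.

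Each of these numbers is at most $K$, so (9) gives $\|X_0(J)\Psi\|\le8KM$.

For general $J$, apply this to $\Pi_rJ\Pi_r$, where $\Pi_r$ projects onto the span of $f_1,\dots,f_r$. As $r\to\infty$, we have $X_0(\Pi_rJ\Pi_r)\to X_0(J)$ strongly on each $n$-particle sector. Fatou's lemma for the sum over $n$ gives the same bound for $J$. The case $J=1$ shows that $\Psi$ is in the domain of $\mathcal N$. ∎

## 4. Proofs of the main results

**Proof of Theorem 1.** Let $\Psi=U\xi$, and let $\omega_t$ be as in Proposition 3 with $\omega_0=|\phi\rangle\langle\phi|+\gamma$. By duality,
$$\|\gamma_{\xi,t}-\omega_t\|_{\rm tr}=\sup_{\|J\|\le1}|\langle\Psi_t,X_t(J)\Psi_t\rangle|\le D(t).$$
Proposition 3, Lemma 4 and $KM\ge1$ therefore give
$$\|\gamma_{\xi,t}-\omega_t\|_{\rm tr}\le\Big(33\,KM+\int_0^t\|R_\tau\|_{\rm tr}\,d\tau\Big)e^{6\lambda t}. \tag{10}$$
Taking $\omega_t=\omega^{\rm H}_t$ and $R_t=0$ proves (3).

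For (4), take $\omega_t=|\phi_t\rangle\langle\phi_t|+\gamma_t$. It is nonnegative, has trace $N$, and is continuous in trace norm. Its mean field is $V_t=V_t^{\rm c}+V_t^{\rm th}$, where
$$V_t^{\rm c}=N^{-1}v*|\phi_t|^2,\qquad V_t^{\rm th}=N^{-1}v*\rho_{\gamma_t}.$$
The equations for $\phi_t$ and $\gamma_t$ show that (5) holds with the trace-norm continuous remainder
$$R_t=-[V_t^{\rm th},\omega_t]-[V_t^{\rm c},\gamma_t].$$
Since $0\le\rho_{\gamma_t}\le\rho_*$ and $\int\rho_{\gamma_t}\le N$,
$$\|V_t^{\rm th}\omega_t\|_{\rm tr}\le\|v*\rho_{\gamma_t}\|_{L^\infty}\le\|v\|_{L^2}\|\rho_{\gamma_t}\|_{L^2}\le\|v\|_{L^2}\sqrt{N\rho_*}.$$
Young's inequality gives $\|V_t^{\rm c}\|_{L^2}\le\|v\|_{L^2}$, so
$$\|V_t^{\rm c}\gamma_t\|_{\rm tr}\le\|V_t^{\rm c}\gamma_t^{1/2}\|_{\rm HS}\|\gamma_t^{1/2}\|_{\rm HS}\le\Big(N\int|V_t^{\rm c}|^2\rho_{\gamma_t}\Big)^{1/2}\le\|v\|_{L^2}\sqrt{N\rho_*}.$$
The adjoints obey the same bounds. Thus $\|R_t\|_{\rm tr}\le4\|v\|_{L^2}\sqrt{N\rho_*}$, and (10) gives (4). ∎

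**Proof of Corollary 2 and Theorem A.** The free evolution multiplies $\hat\gamma(p,q)$ by a phase. By Fourier inversion and (2), the kernel of $\gamma_t$ is continuous and
$$\rho_*\le(2\pi)^{-3}\iint|\hat\gamma(p,q)|\,dp\,dq\lesssim T_c^{3/2}.$$
Since $T_c\ge t_c(s)>0$, assumption (2) also gives $K\lesssim\sqrt{NT_c}\lesssim\sqrt N\,T_c^{3/4}$. The moment assumption gives $M\lesssim1$. Inserting these bounds into (4) proves the estimate in Corollary 2.

Under the hypotheses of Theorem A, we have $v\in L^1\cap L^\infty\subset L^2$, and the 44th moment controls the second. So the estimate applies. Finally, with $c=1+6\lambda$,
$$(1+t)e^{6\lambda t}\le e^{ct}\le\exp(c\exp(c\exp(ct))).$$
This proves Theorem A. ∎

## 5. Comparison with the original proof

In [CDS] the Bogoliubov transformation is carried along in time. Its coefficients, of size up to $\sqrt{T_c}$, enter the generator of the fluctuations. Compensating for them requires diluteness along the HFB flow and the condition $T_c^{7/4}\lesssim\sqrt N$, which is the restriction $s\le3/2$. Here these coefficients enter only $D(0)$, and diluteness is needed only for the free flow.

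The cutoff in [CDS] is on the number of excitations, which is not conserved. Removing it requires a comparison of two dynamics and accounts for the 44 moments. Our cutoff is on the conserved physical particle number, and it is removed by the single line (6).

The longer argument also controls the number of excitations relative to the HFB state [CDS, Proposition 4.3]. That intermediate result is not part of Theorem A, and we neither use nor recover it.
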